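\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the nonexistence of global strong solutions to an integrable two-component peakon system and to the modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the integrable two-component system of Xia and Qiao without linear dispersion. We first prove that for its scalar reduction, the modified Camassa-Holm equation, every nonzero initial value in $H^s(\R)$, $s>\frac52$, leads to blow-up in finite time. We then prove blow-up for the full system whenever both initial momenta are nonnegative and nonzero and $\int_x^\infty u_0v_0\,dy=o(1/x)$ as $x\to+\infty$. Neither result needs a steepness condition on the data or an a priori bound on the solution.
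\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},$$
is an integrable model for shallow water waves with peaked solitons. It has both global and breaking solutions on the line. An integrable momentum $m_0$ of one sign gives a global solution \cite{CE}, and in general the outcome is decided by the sign pattern of $m_0$, see \cite{McK,CHchar}.

Less is known about its cubic counterpart, the modified CH equation
\begin{equation}\label{mCH}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},
\end{equation}
which goes back to \cite{Fo,Fu,OR,Q}. Eq.~\eqref{mCH} is locally well-posed for $u_0\in H^s(\R)$, $s>\frac52$ \cite{FGLQ,GLOQ}, and ill-posed for $s=\frac52$ \cite{Ge}. Sufficient conditions for blow-up were given in \cite{FGLQ,GLOQ} and later, also for momenta that change sign, in \cite{LOQZ,CLQZ,GL}. These conditions are inequalities on the initial profile at some point. Global solutions have been constructed on a nonzero background \cite{YFL}. To our knowledge, it has remained open which data in $H^s(\R)$ give global solutions.

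This paper concerns the two-component extension found by Xia and Qiao \cite{XQ}, in the case without linear dispersion ($b=0$ in the notation of \cite{YQY}):
\begin{equation}\label{sys}
\left\{\begin{array}{l}
m_t+\frac12[(uv-u_xv_x)m]_x-\frac12(uv_x-u_xv)m=0,\\[2pt]
n_t+\frac12[(uv-u_xv_x)n]_x+\frac12(uv_x-u_xv)n=0,\\[2pt]
m(0,x)=m_0(x),\quad n(0,x)=n_0(x),
\end{array}\right.
\end{equation}
where $m=u-u_{xx}$ and $n=v-v_{xx}$. It becomes CH for $v=2$ and Eq.~\eqref{mCH} for $v=2u$. Yan, Qiao and Yin \cite{YQY} established local well-posedness and a blow-up scenario for System \eqref{sys}. Their blow-up result \cite[Theorem 4.3]{YQY} treats $m_0,n_0\ge0$ under two further hypotheses: the solution is assumed to satisfy $\|u(t)\|_{L^\infty},\|v(t)\|_{L^\infty}\le Ce^{Ct}$, and $u_xn+v_xm$ must be sufficiently negative somewhere at $t=0$. Zhang and Yin \cite{ZY} improved the results of \cite{YQY}, using the additional conserved quantity $\int_\R mv_x\,dx$ for the blow-up analysis.

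Our aim is to show that blow-up needs no steepness at all. For Eq.~\eqref{mCH} the answer is complete: \emph{zero is the only global solution in $H^s(\R)$, $s>\frac52$} (see Theorem \ref{thm:mCH} below). For System \eqref{sys} with $m_0,n_0\ge0$, we remove both hypotheses of \cite[Theorem 4.3]{YQY} under the one-sided tail condition
\begin{equation}\label{tail}
\lim_{x\to+\infty}\ x\int_x^\infty u_0v_0\,dy=0 .
\end{equation}
In this class \emph{the solution is global if and only if $m_0\equiv0$ or $n_0\equiv0$} (see Theorem \ref{thm:sys} below). Condition \eqref{tail} holds if $u_0v_0=o(x^{-2})$ or $\int_0^\infty xu_0v_0\,dx<\infty$, and so for all compactly supported or Schwartz momenta. For nonnegative data without \eqref{tail} we obtain less: the a priori bound of \cite{YQY} holds automatically, and there is a pointwise blow-up criterion (see Theorem \ref{thm:point} below). We do not know whether \eqref{tail} can be removed. The sign condition cannot simply be dropped for the full system.

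The proofs follow the solution over long times. In Lagrangian variables System \eqref{sys} splits into two independent problems. The Lax operator of each is of trace class, and its trace is a conserved energy. A positive trace gives an eigenvalue with positive real part, whose eigenfunction must travel to the right at a fixed speed. For Eq.~\eqref{mCH} we show that a global solution transports no energy at positive speed, which is a contradiction. For the full system we show that characteristics cross when the travelling wave passes through the tail of the data.

Several tools come from earlier work. Our spectral problem is the Lax pair of \cite{XQ}, put in the string form that was used for peakons of related equations in \cite{CHS,CS}. A Lagrangian theory of Eq.~\eqref{mCH} was developed in \cite{GL}. The weighted energy estimate in Lemma \ref{lem:stall} is of the type introduced by Martel and Merle \cite{MM} and used for CH by Molinet \cite{Mo}.

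The paper is organized as follows. Section 2 collects the results that we quote. Section 3 introduces the Lagrangian variables and the bound states. Sections 4 and 5 prove blow-up for Eq.~\eqref{mCH} and for System \eqref{sys}, respectively. Section 6 uses explicit global solutions to discuss the hypotheses.

\section{Preliminaries}

We write $u^\pm=u\pm u_x$ and $v^\pm=v\pm v_x$. Since $u=p*m$ with $p=\frac12e^{-|x|}$,
\begin{equation}\label{upm}
u^-(x)=e^{-x}\int_{-\infty}^xe^ym\,dy,\qquad u^+(x)=e^x\int_x^\infty e^{-y}m\,dy,
\end{equation}
and similarly for $v$. From now on we use $t/4$ as the time variable and call it $t$ again. System \eqref{sys} then reads
\begin{equation}\label{sys2}
\begin{gathered}
m_t+(Wm)_x=Gm,\qquad n_t+(Wn)_x=-Gn,\\
W=u^-v^++u^+v^-,\qquad G=u^-v^+-u^+v^-.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:lwp}
\cite[Remark 3.1, Corollary 4.1]{YQY}, \cite[Section 3]{ZY} Let $m_0,n_0\in H^s(\R)$, $s>\frac12$. System \eqref{sys2} has a unique maximal solution with $m,n\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. If $T<\infty$, then $\limsup_{t\to T}(\|m(t)\|_{L^\infty}+\|n(t)\|_{L^\infty})=\infty$.
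\end{proposition}

All solutions below are of this kind, and $T$ is the maximal existence time.

\begin{proposition}\label{prop:flow}
\cite[Lemmas 4.1 and 4.2]{YQY} The problem $q_t=W(t,q)$, $q(0,\xi)=\xi$, has a unique solution $q\in C^1([0,T)\times\R)$. Each $q(t,\cdot)$ is a diffeomorphism of $\R$ with $q_\xi>0$, and
$$m(t,q)q_\xi=m_0\,e^{\int_0^tG(t',q)dt'},\qquad n(t,q)q_\xi=n_0\,e^{-\int_0^tG(t',q)dt'}.$$
\end{proposition}

\begin{proposition}\label{prop:op}
(1) (Lidskii's theorem \cite[Chapter 3]{Si}) The product of two Hilbert-Schmidt operators on $L^2(\R)$ with kernels $k_1,k_2$ is of trace class. The sum of its eigenvalues, counted with algebraic multiplicity, is $\iint k_1(x,y)k_2(y,x)\,dx\,dy$.\\
(2) (Krein-Rutman theorem \cite{KR}) If a compact operator on $L^2(\R)$ preserves nonnegativity and has positive spectral radius, then this radius is an eigenvalue with a nonnegative eigenfunction.
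\end{proposition}

\section{Lagrangian variables and bound states}

Define the following functions of $(t,\xi)$:
$$\alpha=e^qm(t,q)q_\xi,\qquad \beta=e^{-q}n(t,q)q_\xi,\qquad A=\int_{-\infty}^\xi\alpha,\qquad B=\int_\xi^\infty\beta,$$
$$\theta=\exp\int_0^tAB\,dt',\qquad R=\int_\xi^\infty\alpha B^2 .$$
By \eqref{upm}, $A=e^qu^-(t,q)$ and $B=e^{-q}v^+(t,q)$. The subscript $0$ denotes values at $t=0$. System \eqref{sys2} is invariant under the exchange of $(m,u)$ and $(n,v)$. A tilde denotes the result of this exchange, and every statement has a counterpart with tildes.

\begin{lemma}\label{lem:lag}
We have
\begin{gather}
\alpha=\alpha_0\theta^2,\qquad\beta=\beta_0\theta^{-2},\qquad e^{q-\xi}=\theta\tilde\theta,\label{L1}\\
A_t=A^2B+\int_{-\infty}^\xi A^2\beta,\qquad B_t=-AB^2-R,\qquad \partial_t\int_\xi^\infty\alpha B=AR.\label{L2}
\end{gather}
In particular, $H=\int_\R\alpha B\,d\xi=\int_\R mv^+dx$ is conserved.
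\end{lemma}

\begin{proof}
Along characteristics, $W+G=2AB$ and $W=AB+\tilde A\tilde B$. So \eqref{L1} follows from Proposition \ref{prop:flow}. On compact time intervals $q-\xi$ and $\theta^{\pm1}$ are bounded, whence
\begin{equation}\label{decay}
e^{-\xi}|A|\le C\,p*|m_0|,\qquad e^\xi|B|\le C\,p*|n_0|.
\end{equation}
The right-hand sides lie in $L^2$ and vanish at infinity. This justifies differentiation under the integral signs and removes the boundary terms below. Integrating $\alpha_t=2AB\alpha=(A^2B)_\xi+A^2\beta$ and $\beta_t=-2AB\beta=(AB^2)_\xi-\alpha B^2$ gives the first two formulas in \eqref{L2}. The third follows from $(\alpha B)_t=\alpha AB^2-\alpha R=-(AR)_\xi$. Letting $\xi\to-\infty$ shows that $H$ is constant.
\end{proof}

The equations for $(A,B)$ are thus closed, and so are those for $(\tilde A,\tilde B)$. The two problems meet only in the condition
\begin{equation}\label{slope}
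q_\xi=1+(\log\theta)_\xi+(\log\tilde\theta)_\xi>0 .
\end{equation}

By a \emph{bound state} with eigenvalue $\lambda\in\mathbb C\setminus\{0\}$ at time $t$ we mean a solution of
\begin{equation}\label{spec}
\partial_\xi\psi_1=\alpha\psi_2,\qquad\lambda\,\partial_\xi\psi_2=-\beta\psi_1
\end{equation}
such that, for some $\ell\ne0$,
\begin{equation}\label{bc}
\lim_{\xi\to-\infty}(e^{-\xi}\psi_1,\psi_2)=(0,1),\qquad\lim_{\xi\to+\infty}(\psi_1,e^\xi\psi_2)=(\ell,0).
\end{equation}
It is determined by $\lambda$, because the Wronskian of two such solutions is constant and tends to zero at $-\infty$. In the variable $x=q(t,\xi)$, \eqref{spec} and \eqref{bc} keep their form, with $e^xm$ and $e^{-x}n$ in place of $\alpha$ and $\beta$.

\begin{lemma}\label{lem:bound}
Let $H>0$. There are $\lambda$ with $\operatorname{Re}\lambda>0$ and $\ell_0\ne0$ such that, at every time $t\in[0,T)$, there is a bound state with eigenvalue $\lambda$ and $\ell=\ell_0e^{\lambda t}$. If $m_0,n_0\ge0$, we can take $\lambda>0$, $\ell_0>0$ and $\psi_1,\psi_2\ge0$ for all $t$.
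\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $t$ and consider
$$\mathcal K=(\tfrac12+\partial_x)^{-1}m\,(\tfrac12-\partial_x)^{-1}n\quad\text{on }L^2(\R).$$
Its two factors have the Hilbert-Schmidt kernels $e^{-(x-y)/2}m(y)\mathbf 1_{y<x}$ and $e^{-(y-x)/2}n(y)\mathbf 1_{y>x}$. By Proposition \ref{prop:op} (1), its eigenvalues add up to $\iint_{y<x}e^{y-x}m(y)n(x)=H$. So one of them has positive real part.

\emph{Step 2.} The nonzero eigenvalues of $\mathcal K$ are exactly the eigenvalues of bound states. Indeed, a bound state gives the eigenfunction $e^{-x/2}\psi_1$. Conversely, let $\mathcal Kf=\lambda f$ with $\lambda\neq0$, $f\neq0$, and put $\psi_1=e^{x/2}f$, $\psi_2=\lambda^{-1}\int_x^\infty e^{-y}n\psi_1$. Then $\psi_1=\int_{-\infty}^xe^ym\psi_2$, and $e^{-x/2}\psi_1$, $e^{x/2}\psi_2$ belong to $H^1\subset L^\infty$. On $(-\infty,-a]$ we have $\psi_2=\psi_2(-a)+S\psi_2$, where
$$Sg(x)=\lambda^{-1}\int_x^{-a}e^{-y}n(y)\int_{-\infty}^ye^{z}m(z)g(z)\,dz\,dy .$$
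For $\gamma=0$ and $\gamma=\frac12$, Young's inequality bounds $S$ in the norm $\sup e^{\gamma x}|g|$ by $2|\lambda|^{-1}\|m\|_{L^2(-\infty,-a)}\|n\|_{L^2(-\infty,-a)}$. For large $a$, $S$ is a contraction in both norms, so $\psi_2$ is bounded near $-\infty$. Then $e^{-x}\psi_1=O(p*|m|)$ and $\partial_x\psi_2$ is integrable there, so $\psi_2(-\infty)$ exists. If this limit were zero, the same estimate would give $\psi_2=0$ near $-\infty$, and hence $f=0$. The argument at $+\infty$ is symmetric. After normalization, $\psi$ is a bound state.

\emph{Step 3.} Evolve a bound state, for each fixed $\xi$, by
\begin{equation}\label{time}
\partial_t\psi_1=(\lambda+AB)\psi_1-\lambda A\psi_2,\qquad\partial_t\psi_2=B\psi_1-AB\psi_2 .
\end{equation}
Using $\alpha_t=2AB\alpha$, $\beta_t=-2AB\beta$, $A_\xi=\alpha$ and $B_\xi=-\beta$, one checks that the pair $(\partial_\xi\psi_1-\alpha\psi_2,\ \partial_\xi\psi_2+\lambda^{-1}\beta\psi_1)$ also solves \eqref{time}. Hence \eqref{spec} persists. Both $(e^{-\xi}\psi_1,\psi_2)$ and $(\psi_1,e^\xi\psi_2)$ solve the linear ODE with matrix
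$$\begin{pmatrix}\lambda+AB&-\lambda e^{-\xi}A\\ e^\xi B&-AB\end{pmatrix}.$$
By \eqref{decay}, it tends to $\operatorname{diag}(\lambda,0)$ as $|\xi|\to\infty$, locally uniformly in $t$. So \eqref{bc} persists, with $\ell=\ell_0e^{\lambda t}$. This proves the first assertion.

Since \eqref{time} can also be solved backward, the spectral radius of $\mathcal K$ does not depend on $t$. If $m_0,n_0\ge0$, then $\mathcal K$ preserves nonnegativity, and we take this radius as $\lambda$. Proposition \ref{prop:op} (2) and the uniqueness of the bound state give $\psi_1,\psi_2\ge0$ at every time.
\end{proof}

\section{Blow-up for the modified CH equation}

In this section $v=u$, so that System \eqref{sys2} is Eq.~\eqref{mCH} up to a constant factor in time. No sign condition is imposed. We have $W=2u^-u^+$ and $H=\|u^\pm\|_{L^2}^2=\|u\|_{H^1}^2$. Put $w=u_x$, $D=\partial_t+W\partial_x$, and
$$N^+=\frac23\int_x^\infty e^{x-y}(u^+)^3dy,\qquad N^-=\frac23\int_{-\infty}^xe^{y-x}(u^-)^3dy .$$
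Since $m=u^+-u^+_x$, an integration by parts gives
$$r:=\int_x^\infty e^{x-y}m(u^+)^2dy=\tfrac13(u^+)^3+N^+,$$
and $r(t,q)=e^qR$. From \eqref{L2}, and from the analogous computation with $m=u^-+u^-_x$, we obtain
\begin{equation}\label{Dplus}
Du^+=u^-(u^+)^2-r,\qquad Du^-=-u^+(u^-)^2+\tfrac13(u^-)^3+N^-.
\end{equation}
Adding and subtracting these equations yields
\begin{equation}\label{Duw}
Du=-\tfrac43w^3+\tfrac12(N^--N^+),\qquad Dw=\tfrac23u^3-2uw^2-\tfrac12(N^++N^-).
\end{equation}
The last formula in \eqref{L2} says that $D\big(\int_x^\infty(u^+)^2dy+\frac12(u^+)^2\big)=u^-r$. Together with \eqref{Dplus}, this gives
\begin{equation}\label{flux}
\partial_t\int_x^\infty(u^+)^2dy=F:=u^-(u^+)^3+2ur .
\end{equation}

\begin{lemma}\label{lem:lip}
The norms $\|u(t)\|_{L^\infty}$ and $\|u_x(t)\|_{L^\infty}$ are bounded on $[0,T)$ by a constant depending only on $H$ and $\|u_0'\|_{L^\infty}$.
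\end{lemma}

\begin{proof}
Clearly $|u|\le\sqrt H$. Let $\mu>\max(1,2\|u_0'\|_{L^\infty})$, and suppose that $|w|$ first reaches the value $\mu$ at $(t_1,x_1)$. On $[0,t_1]$ we have $|N^\pm|\le C\mu$ and $|Dw|\le C_0\mu^2$, with constants depending only on $H$. Follow the characteristic through $(t_1,x_1)$ backward. For a time $(2C_0\mu)^{-1}$, $w$ keeps its sign and $|w|\ge\mu/2$. This time is less than $t_1$, because $|u_0'|<\mu/2$. The first equation in \eqref{Duw} now gives
$$2\sqrt H\ge\frac{\mu^3/6-C\mu}{2C_0\mu},$$
which bounds $\mu$.
\end{proof}

\begin{lemma}\label{lem:stall}
Suppose that $T=\infty$. For all $c>0$ and $\varepsilon_0>0$ there is $L_0$ such that
$$\int_{L_0+ct}^\infty(u^2+u_x^2)(t,x)\,dx\le\varepsilon_0\qquad\text{for all }t\ge0 .$$
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:lip} throughout. Constants depend only on $u_0$ and $c$. Set
$$\chi(y)=(1+e^{-y/2})^{-1},\qquad E(t,z)=\int_\R\chi(y-z)(u^+)^2(t,y)\,dy .$$
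Then $0<\chi'\le\frac12\chi\le\frac12e^{y/2}$, $|\chi''|\le\frac12\chi'$ and $\chi\ge\frac12\min(1,e^{y/2})$. In particular, $E$ is nonincreasing in $z$, and $E(t,z-a)\le e^{a/2}E(t,z)$ for $a\ge0$. Since $u=\int_{-\infty}^xe^{y-x}u^+dy$ and $u^-=2u-u^+$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{byE}
(|u|+|N^+|+|N^-|)(t,x)\le C\int_\R e^{-3|x-y|/4}|u^+|\,dy\le CE(t,x)^{1/2}.
\end{equation}
Moreover, $|F|\le C\big(|u^+|^3+\int_x^\infty e^{x-y}|u^+|^3dy\big)$. Hence
$$\int_\R\chi'(y-z)|F|\,dy\le C_1\int_\R\chi'(y-z)|u^+|^3dy .$$
Put $\delta=c/(2C_1)$. We will show that, for every sufficiently large $L$, the property
\begin{equation}\label{P}
|u^+(t,x)|\le\delta\quad\text{for all }x\ge L+ct
\end{equation}
holds for all $t\ge0$. In Steps 1--3 we assume that it holds for $0\le t\le t_0$.

\emph{Step 1.} Let $d\ge0$ and $z(t)=L+d+c(t_0+t)/2$. By \eqref{flux},
$$\frac d{dt}E(t,z(t))=\int_\R\chi'(y-z)\Big(F-\frac c2(u^+)^2\Big)dy\le\int_\R\chi'(y-z)\Big(C_1|u^+|-\frac c2\Big)(u^+)^2dy .$$
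The last integrand is nonpositive for $y\ge L+ct$. For $y<L+ct$ we have $\chi'(y-z)\le e^{-d/2-c(t_0-t)/4}$. Integrating in time, we get
\begin{equation}\label{mono}
E(t_0,L+d+ct_0)\le E(0,L)+Ce^{-d/2}.
\end{equation}
The same estimate holds with any earlier time in place of $t_0$.

\emph{Step 2.} Put $\eta=(E(0,L)+e^{-d/2})^{1/2}$ and $V=\sup|W|$. Let $x\ge L+d+ct_0$. Consider the characteristic through $(t_0,x)$ for $\max(0,t_0-1)\le t\le t_0$. It stays to the right of $L+d+ct-V$. By \eqref{byE} and \eqref{mono}, $|u|+|N^+|+|N^-|\le C\eta$ along it. So $|Dw|\le C\eta$ by \eqref{Duw}. If $t_0\ge1$, integrating the first equation in \eqref{Duw} over $[t_0-1,t_0]$ gives $|w(t_0,x)|^3\le C\eta$. If $t_0<1$, we compare $w(t_0,x)$ with its initial value. In both cases,
\begin{equation}\label{small}
|u^+(t_0,x)|\le\varepsilon:=C\Big(\eta^{1/3}+\sup_{y\ge L-V}|u_0'(y)|\Big)\qquad\text{for }x\ge L+d+ct_0 .
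\end{equation}

\emph{Step 3.} Define $\xi_0$ by $q(t_0,\xi_0)=L+d+ct_0$, and let $M(t)=\sup_{x\ge q(t,\xi_0)}|u^+(t,x)|$. The function $r$ involves only values of $u^+$ to the right of $x$. So \eqref{Dplus} gives $|Du^+|\le C_2M^2$ for $x\ge q(t,\xi_0)$, and also $|W|\le C_2M$ there. Since characteristics do not cross, $M(t)\le\varepsilon+C_2\int_{t_0}^tM^2dt'$. Therefore
$$M(t)\le2\varepsilon,\qquad q(t,\xi_0)\le L+d+ct_0+1\qquad\text{for }0\le t-t_0\le(2C_2\varepsilon)^{-1}.$$
Put $\tau=(d+1)/c$. It follows that \eqref{P} holds at time $t_0+\tau$, provided that
\begin{equation}\label{choice}
2\varepsilon\le\delta\qquad\text{and}\qquad2C_2\varepsilon\tau\le1 .
\end{equation}

\emph{Step 4.} As $L\to\infty$, $\varepsilon$ tends to $Ce^{-d/12}$. So we can fix $d$ such that \eqref{choice} holds for all large $L$. For large $L$, \eqref{P} also holds on $[0,\tau]$, because $u^+\in C([0,\tau];H^1)$. By Step 3 and induction, it then holds for all $t\ge0$.

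Consequently \eqref{mono} is valid for all $t_0\ge0$, all $d\ge0$ and all large $L$. Finally,
$$\int_z^\infty(u^2+u_x^2)\,dx=\int_z^\infty(u^+)^2dx+u(t,z)^2\le CE(t,z).$$
Taking $L_0=L+d$ with $L$ and $d$ large completes the proof.
\end{proof}

The next lemma says that some energy does travel.

\begin{lemma}\label{lem:move}
Let $u_0\not\equiv0$, and let $\lambda$ be given by Lemma \ref{lem:bound}. There are $\varepsilon_0>0$ and $C>0$ such that, for all $t\in[0,T)$ and $z\in\R$,
$$\int_z^\infty(u^2+u_x^2)(t,x)\,dx\le\varepsilon_0\quad\Longrightarrow\quad z\ge t\operatorname{Re}\lambda-C .$$
\end{lemma}

\begin{proof}
Regard the bound state as a function of $x$. Choose $\zeta$ with $\zeta^2=1/\lambda$, and set
$$\Psi=\begin{pmatrix}\zeta e^{-x/2}\psi_1\\ e^{x/2}\psi_2\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Then $\Psi_x=(-\frac12\sigma_3+\zeta mJ)\Psi$. We have no uniform bound for $m=u-w_x$, so we remove it by passing to $\Phi=e^{\zeta wJ}\Psi$. Since $\sigma_3J=-J\sigma_3$,
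$$\Phi_x=\Big(-\tfrac12\cos(2\zeta w)\sigma_3-\tfrac12\sin(2\zeta w)J\sigma_3+\zeta uJ\Big)\Phi .$$
Let $\rho=u^2+w^2$. By Lemma \ref{lem:lip}, this matrix differs from $-\frac12\sigma_3$ by $O(\rho)$ on the diagonal and by $O(\sqrt\rho)$ off the diagonal, uniformly in $t$. Thus
$$(|\Phi_1|^2)_x+|\Phi_1|^2\quad\text{and}\quad(|\Phi_2|^2)_x-|\Phi_2|^2\quad\text{are}\quad O\big(\rho|\Phi|^2+\sqrt\rho\,|\Phi_1||\Phi_2|\big).$$
Absorbing the mixed term into $2|\Phi_1|^2$ or $2|\Phi_2|^2$, we find
\begin{gather*}
(e^{-x}|\Phi|^2)_x\le C\rho\,e^{-x}|\Phi|^2,\qquad(e^x|\Phi|^2)_x\ge-C\rho\,e^x|\Phi|^2,\\
\big(e^x(|\Phi_1|^2-|\Phi_2|^2)\big)_x\le C\rho\,e^x|\Phi|^2 .
\end{gather*}
By \eqref{bc}, $e^{-x/2}\Phi\to(0,1)$ as $x\to-\infty$, and $e^{x/2}\Phi\to(\zeta\ell_0e^{\lambda t},0)$ as $x\to+\infty$. Put $Z=|\zeta\ell_0e^{\lambda t}|^2$. As $\int_\R\rho=H$, the first two inequalities and Gronwall's lemma give $|\Phi|^2\le Ce^x$ and $e^x|\Phi|^2\le CZ$. Integrating the third one over $(z,\infty)$ then gives
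$$Z\le Ce^{2z}+C_3Z\int_z^\infty\rho\,dx .$$
The lemma follows with $\varepsilon_0=1/(2C_3)$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:mCH}
Let $u_0\in H^s(\R)$ with $s>\frac52$ and $u_0\not\equiv0$. Then the solution to Eq.~\eqref{mCH} blows up in finite time, both forward and backward. The functions $u$ and $u_x$ stay bounded, while $\|m(t)\|_{L^\infty}$ is unbounded.
\end{theorem}

\begin{proof}
Suppose that $T=\infty$. Take $\lambda$ and $\varepsilon_0$ from Lemma \ref{lem:move}, and apply Lemma \ref{lem:stall} with $c=\frac12\operatorname{Re}\lambda$. We get $L_0+ct\ge2ct-C$ for all $t\ge0$, which is impossible. So $T<\infty$. The symmetry $(t,x)\mapsto(-t,-x)$ gives the backward statement. The last assertion follows from Lemma \ref{lem:lip} and Proposition \ref{prop:lwp}.
\end{proof}

\begin{remark}
If $u$ solves Eq.~\eqref{mCH} and $\kappa\ne0$, then $(u(2\kappa t),\kappa u(2\kappa t))$ solves System \eqref{sys2}. So the system blows up for all data with $n_0=\kappa m_0\not\equiv0$, with no condition on signs or tails.
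\end{remark}

\section{Blow-up for the two-component system}

In this section $m_0,n_0\ge0$, and neither vanishes identically. Then $\alpha,\beta,A,B\ge0$. We put $I=B_0\int_0^tA\,dt'$.

\begin{lemma}\label{lem:pos}
The functions $\theta$, $A$ and $A/\theta$ are nondecreasing in $t$, and
\begin{gather}
\theta B\le B_0,\qquad\theta\le1+I,\qquad\theta\le e^{Ht},\label{pos1}\\
(\log\theta)_\xi\le\alpha_0B_0\int_0^t\theta\,dt'-\beta_0\int_0^tA\theta^{-2}dt' .\label{pos2}
\end{gather}
Where $B_0>0$, we also have $\int_0^tA\theta^{-2}dt'\ge(1-\theta^{-1})/B_0$.
\end{lemma}

\begin{proof}
By \eqref{L2}, $A_t\ge A^2B\ge0$ and $(\theta B)_t=-\theta R\le0$. This gives the monotonicity and $\theta B\le B_0$. Hence $\theta_t=A\,\theta B\le AB_0$, which yields $\theta\le1+I$ and the last assertion. Since $B$ is nonincreasing in $\xi$, we have $AB\le\int_\R\alpha B=H$, so $\theta\le e^{Ht}$. Finally, $(\log\theta)_\xi=\int_0^t(\alpha B-A\beta)\,dt'$, and \eqref{pos2} follows from \eqref{L1}.
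\end{proof}

We first record what this gives without any tail condition. The criterion below is of the same pointwise kind as the earlier ones.

\begin{theorem}\label{thm:point}
Let $m_0,n_0\in H^s(\R)$, $s>\frac12$, be nonnegative and not identically zero. Set $\Lambda=\max(H,\tilde H)>0$ and $e_\pm=m_0v_0^\pm+n_0u_0^\pm$. The solution to System \eqref{sys2} satisfies
$$\|u(t)\|_{L^\infty}\le e^{\Lambda t}\|u_0^+\|_{L^\infty},\qquad\|v(t)\|_{L^\infty}\le e^{\Lambda t}\|v_0^+\|_{L^\infty},\qquad|G|\le\Lambda .$$
If $\sqrt{e_-}>\sqrt{e_+}+\sqrt\Lambda$ at some point $x_0$, then
$$T\le\frac1\Lambda\log\frac{\sqrt{e_-(x_0)}}{\sqrt{e_-(x_0)}-\sqrt\Lambda}.$$
\end{theorem}

\begin{proof}
By \eqref{L1} and \eqref{pos1}, $0\le v^+(t,q)=e^\xi\theta\tilde\theta B\le e^{\Lambda t}v_0^+(\xi)$. As $v=\int_{-\infty}^xe^{y-x}v^+dy$, this bounds $v$, and $u$ is treated in the same way. Also $|G(t,q)|=|AB-\tilde A\tilde B|\le\Lambda$. Next, $A\theta^{-2}\ge A_0/\theta\ge A_0e^{-\Lambda t}$. So \eqref{slope} and \eqref{pos2} give
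$$0<\Lambda q_\xi\le\Lambda+e_+(e^{\Lambda t}-1)-e_-(1-e^{-\Lambda t}).$$
At $x_0$ the right-hand side is negative when $e^{\Lambda t}=\sqrt{e_-}/(\sqrt{e_-}-\sqrt\Lambda)$.
\end{proof}

Now let $\xi_*\le+\infty$ be the supremum of $\operatorname{supp}m_0\cup\operatorname{supp}n_0$. We call $\theta$ \emph{active} if $B_0>0$ on $(-\infty,\xi_*)$, and similarly for $\tilde\theta$. At least one of the two is active. If $\theta$ is not active, then $B_0=0$ and $\theta\equiv1$ near $\xi_*$. If $\theta$ is active, then $H=\int_\R\alpha_0B_0>0$. In this case we take $\lambda>0$, $\ell_0>0$ and $\psi_1,\psi_2\ge0$ from Lemma \ref{lem:bound}, and set
$$\varphi=-\log B_0=\xi-\log v_0^+,\qquad h(\xi)=\int_\xi^\infty\alpha_0B_0 .$$
Note that $\varphi'=\beta_0/B_0\ge0$ and $\varphi\to\infty$ as $\xi\to\xi_*$.

\begin{lemma}\label{lem:A}
If $\theta$ is active, then for $\xi<\xi_*$,
$$A_t\le\lambda A,\qquad A\ge\ell_0e^{\lambda t}\Big(1-\frac1\lambda\int_\xi^\infty\alpha B\Big).$$
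\end{lemma}

\begin{proof}
We have $\psi_1=\int_{-\infty}^\xi\alpha\psi_2$ and $\lambda\psi_2=\int_\xi^\infty\beta\psi_1$. So $\psi_1$ increases to $\ell_0e^{\lambda t}$ and is positive near $\xi_*$, while $0<\psi_2\le1$ on $(-\infty,\xi_*)$. Write $y\wedge\xi=\min(y,\xi)$. By \eqref{L2}, the Cauchy-Schwarz inequality and Fubini's theorem,
$$A_t=\int_\R\beta(y)A(y\wedge\xi)^2dy\le\int_\R\beta(y)\psi_1(y)\Big(\int_{-\infty}^{y\wedge\xi}\frac\alpha{\psi_2}\Big)dy=\lambda A .$$
For the second inequality, use $A\ge\psi_1=\ell_0e^{\lambda t}-\int_\xi^\infty\alpha\psi_2$ and $\lambda\psi_2\le\ell_0e^{\lambda t}B$.
\end{proof}

The following lemma describes the arrival of the leading wave at a distant particle.

\begin{lemma}\label{lem:front}
Suppose that $T=\infty$, \eqref{tail} holds and $\theta$ is active. Then $\varphi h\to0$ as $\xi\to\xi_*$, and there are $C,c>0$ with the following properties.\\
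(1) For $\xi$ near $\xi_*$ and all $t\ge0$, $\ \theta\le1+I\le C(1+B_0e^{\lambda t})$.\\
(2) For every $K'>0$ and all $\xi$ near $\xi_*$ (how near depends on $K'$), we have $\theta\ge cB_0e^{\lambda t}$ whenever $t+B_0e^{\lambda t}\le K'\varphi$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{upm}, $|u_0'|\le u_0$ and $|v_0'|\le v_0$. Let $\omega$ be the function that vanishes for $x\le\xi-1$, equals $1$ for $x\ge\xi$, and is linear in between. Integrating by parts,
$$h(\xi)\le2\int_\R\omega\,m_0v_0\,dx\le2\int_\R(2\omega+\omega')u_0v_0\,dx\le6\int_{\xi-1}^\infty u_0v_0\,dx .$$
So $h(x)=o(1/x)$ as $x\to+\infty$. Splitting the integral that defines $h(\xi)$ at the point $\varphi/2$, where $\varphi=\varphi(\xi)$, we get
$$h(\xi)\le B_0(\xi)A_0(\varphi/2)+h(\varphi/2)\le Ce^{-\varphi/2}+h(\varphi/2)=o(1/\varphi).$$
We also need that $\liminf_{\xi\to\xi_*}\varphi A_0B_0=0$. If $\xi_*<\infty$, this holds because $\varphi B_0=\varphi e^{-\varphi}$. If $\xi_*=\infty$, it follows from $\varphi A_0B_0\le2\xi u_0^-v_0^++e^{-\xi}u_0^-$ and $u_0^-v_0^+\in L^1$.

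\emph{Step 2.} Let $t=\sigma(\xi)\ge0$ be a nondecreasing $C^1$ curve. By Lemma \ref{lem:A}, the function $a(\xi)=e^{-\lambda\sigma}A(\sigma,\xi)$ satisfies
\begin{equation}\label{curve}
a'\le e^{-\lambda\sigma}\alpha_0\,\theta(\sigma,\xi)^2,\qquad A(t,\xi)\le a(\xi)e^{\lambda t}\quad\text{for }t\ge\sigma(\xi).
\end{equation}
By Step 1 we can choose $\xi_1<\xi_*$ such that $\varphi(\xi_1)\ge2$ and
$$(\varphi A_0B_0)(\xi_1)+16\delta\le\lambda/2,\qquad\text{where }\ \delta=\sup_{[\xi_1,\xi_*)}\varphi h .$$
On $[\xi_1,\xi_*)$ define $\sigma$ by $B_0e^{\lambda\sigma}=k\varphi^{-3/2}$, with the constant $k$ chosen so that $\sigma(\xi_1)=0$. Then $\sigma$ is nondecreasing and $\lambda\sigma\le\varphi$. Since $A$ is nondecreasing in $t$,
$$I(\sigma,\xi)\le Y(\xi):=\lambda^{-1}\varphi B_0A(\sigma,\xi)=\lambda^{-1}k\varphi^{-1/2}a .$$
An integration by parts gives $\int_{\xi_1}^\xi\varphi^{3/2}\alpha_0B_0=-\int_{\xi_1}^\xi\varphi^{3/2}h'\le4\delta\varphi^{1/2}$. As long as $Y\le1$, we have $\theta(\sigma,\xi)\le2$, and \eqref{curve} yields
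$$\lambda Y\le\varphi^{-1/2}\Big((\varphi^{3/2}A_0B_0)(\xi_1)+16\delta\varphi^{1/2}\Big)\le\lambda/2 .$$
By continuity, $Y\le1$ on all of $[\xi_1,\xi_*)$. Hence $a\le C\varphi^{1/2}$, and by \eqref{curve},
$$I\le1+C\varphi^{1/2}B_0e^{\lambda t}\qquad\text{for all }t\ge0 .$$

\emph{Step 3.} Now define $\sigma$ by $B_0e^{\lambda\sigma}=\varphi^{-1/2}$. By Step 2, $I$ and $\theta$ are bounded on this curve. So \eqref{curve} gives $a'\le C\varphi^{1/2}\alpha_0B_0=-C\varphi^{1/2}h'$. The right-hand side is integrable on $[\xi_1,\xi_*)$, because $h\le\delta/\varphi$. Thus $a$ is bounded, and (1) follows from \eqref{curve}.

\emph{Step 4.} By \eqref{L1} and \eqref{pos1}, $R=\int_\xi^\infty\alpha_0(\theta B)^2\le B_0h$. Then \eqref{L2} gives
$$\theta B\ge B_0\Big(1-h\int_0^t\theta\,dt'\Big),\qquad\int_\xi^\infty\alpha B\le h(1+I).$$
If $t+B_0e^{\lambda t}\le K'\varphi$, then by (1) both $\int_0^t\theta\,dt'$ and $1+I$ are at most $C(K')\varphi$. Since $\varphi h\to0$, for $\xi$ near $\xi_*$ we get $\theta B\ge B_0/2$ and, by Lemma \ref{lem:A}, $A\ge\frac12\ell_0e^{\lambda t}$. Therefore $\theta_t=A\,\theta B\ge\frac14\ell_0B_0e^{\lambda t}$. As $\theta(0,\xi)=1$ and $B_0\to0$, we obtain (2) with $c=\ell_0/(4\lambda)$.
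\end{proof}

Our second main result reads as follows.

\begin{theorem}\label{thm:sys}
Let $m_0,n_0\in H^s(\R)$, $s>\frac12$, be nonnegative and satisfy \eqref{tail}. Then the solution to System \eqref{sys} blows up in finite time if and only if $m_0\not\equiv0$ and $n_0\not\equiv0$.
\end{theorem}

\begin{proof}
If one momentum vanishes identically, the solution is stationary. Assume that neither does and that $T=\infty$. Below, $\xi$ is near $\xi_*$, and a component that is not active is omitted from all formulas.

\emph{Step 1.} Fix $K$ with $cK\ge4\lambda$ and $\tilde cK\ge4\tilde\lambda$, where $c,\tilde c$ come from Lemma \ref{lem:front}. Let $\tau_1(\xi)$ be the large root of $B_0e^{\lambda\tau_1}=K\tau_1$, that is,
\begin{equation}\label{tau}
\lambda\tau_1-\log(K\tau_1)=\varphi=\xi-\log v_0^+ .
\end{equation}
Then $\varphi\le\lambda\tau_1\le2\varphi$ and $(\lambda-1/\tau_1)\tau_1'=\varphi'$. Define $\tilde\tau_1$ in the same way, and put $\tau=\min(\tau_1,\tilde\tau_1)$. This function is locally Lipschitz and nondecreasing. As $\xi\to\xi_*$, we have $\tau\to\infty$ and $\tau(h+\tilde h)\to0$.

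Since $e^{\lambda t}/t$ increases for large $t$, we have $B_0e^{\lambda\tau}\le K\tau$, and likewise $\tilde B_0e^{\tilde\lambda\tau}\le K\tau$. So Lemma \ref{lem:front} (1) gives $\int_0^\tau(\theta+\tilde\theta)\,dt\le C\tau$. At a point where $\tau=\tau_1$, Lemma \ref{lem:front} (2) gives $\theta(\tau,\xi)\ge4\lambda\tau$. Evaluating \eqref{slope} at $t=\tau(\xi)$ and using Lemma \ref{lem:pos}, we obtain at such a point
$$\varphi'\Big(1-\frac1{4\lambda\tau}\Big)\le1+g,\qquad g:=C\tau(\alpha_0B_0+\tilde\alpha_0\tilde B_0)=-C\tau(h+\tilde h)' .$$
Let $\nu(\xi)=\lambda$ where $\tau=\tau_1$, and $\nu(\xi)=\tilde\lambda$ elsewhere. The last inequality and its counterpart with tildes imply
\begin{equation}\label{key}
\Big(\nu-\frac5{4\tau}\Big)\tau'\le1+g\qquad\text{almost everywhere}.
\end{equation}
Fix $\xi_2$ near $\xi_*$. An integration by parts gives
\begin{equation}\label{gint}
\int_{\xi_2}^\xi g\le C+C\int_{\xi_2}^\xi(h+\tilde h)\tau'=o(\log\tau)\qquad\text{as }\xi\to\xi_* .
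\end{equation}

\emph{Step 2. Claim.} If $\nu\ge\mu>0$ near $\xi_*$, then $\xi_*=\infty$, $\tau\le C\xi$, and the set $S_\mu=\{\xi\ge\xi_2:\nu(\xi)=\mu\}$ has density zero at $+\infty$.

Indeed, \eqref{key} and \eqref{gint} give
$$\mu\tau\le\xi+\big(\tfrac54+o(1)\big)\log\tau .$$
Since $\tau\to\infty$, this forces $\xi_*=\infty$ and $\tau\le C\xi$. For $\xi\in S_\mu$, \eqref{tau} or its counterpart now shows that $-\log\max(u_0^+,v_0^+)\le(\frac14+o(1))\log\tau$. Hence $\max(u_0^+,v_0^+)\ge\xi^{-1/3}$ for all large $\xi\in S_\mu$. As $u_0^+,v_0^+\in L^2$, the measure of $S_\mu\cap[0,X]$ is $O(X^{2/3})$. This proves the Claim.

\emph{Step 3.} The Claim shows that $\nu$ cannot be constant near $\xi_*$. So both components are active and $\lambda\ne\tilde\lambda$, say $\lambda>\tilde\lambda$. By the Claim with $\mu=\tilde\lambda$, we have $\xi_*=\infty$, and $\nu=\lambda$ outside a set of density zero. Then \eqref{key} and \eqref{gint} give $\tau\le\xi/\lambda+o(\xi)$. On the other hand, $u_0^+\to0$ at $+\infty$, so $\tilde\tau_1\ge\tilde\varphi/\tilde\lambda\ge\xi/\tilde\lambda$ for large $\xi$. Hence $\tau<\tilde\tau_1$ and $\nu=\lambda$ for all large $\xi$. Thus $\nu$ is constant near $\xi_*$ after all. This contradiction completes the proof.
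\end{proof}

\begin{remark}
System \eqref{sys} is invariant under $(m,n)\mapsto(-m,-n)$ and under $(m,n)(t,x)\mapsto(m,-n)(t,-x)$. So Theorem \ref{thm:sys} holds whenever each of $m_0,n_0$ has one sign. If the signs are opposite, \eqref{tail} is to be replaced by $x\int_{-\infty}^xu_0v_0\,dy\to0$ as $x\to-\infty$.
\end{remark}

\begin{remark}
Since $G$ is bounded by Theorem \ref{thm:point}, the scenario of \cite[Theorem 4.2]{YQY} shows that the blow-up in Theorem \ref{thm:sys} takes the form $\liminf_{t\to T}\inf_x(u_xn+v_xm)=-\infty$.
\end{remark}

\section{Stationary and other global solutions}

Two examples explain the hypotheses of Theorem \ref{thm:sys}. First, let $u_0,v_0\in C_c^\infty(\R)$ be nonzero with disjoint supports. Then $W=G=0$, so $(u_0,v_0)$ is a stationary solution. It satisfies \eqref{tail}, and both momenta change sign. Thus the sign condition cannot be dropped, and Theorem \ref{thm:mCH} does not extend to all nonzero data for the full system.

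Second, take $v\equiv2$ and a nonzero $m_0\in C_c^\infty(\R)$ with $m_0\ge0$. System \eqref{sys} is then the CH equation, and the solution is global \cite{CE}. Both momenta are nonnegative and \eqref{tail} holds, but $n_0\notin L^2$. So the decay of each component, used in Step 2 of the last proof, cannot be replaced by the decay of their product.

Two questions about System \eqref{sys} are left open. One is whether there are global solutions with nonnegative, nonzero momenta in $H^s(\R)$ that violate \eqref{tail}. The other is to describe all global solutions whose momenta change sign. For Eq.~\eqref{mCH}, Theorem \ref{thm:mCH} settles both.

\end{document}
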